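\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\endprf{\hfill{\vrule height6pt width6pt depth0pt}\medskip}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1} }{\endprf\par}
\numberwithin{equation}{section}
\newcommand{\wo}{\mathrm{wo}}
\renewcommand{\wr}{\mathrm{wr}}
\newcommand{\gd}{\mathrm{gd}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tH}{\tilde H}
\newcommand{\tg}{\tilde g}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eq}[1]{(\ref{eq:#1})}

\title{The risk of least mean squares with and without replacement:\\ comparisons, exact orders, and limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

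\begin{document}
\maketitle
\vspace{-0.3in}

\begin{abstract}
Stochastic gradient methods are usually analyzed with independent samples and usually run on shuffled data. Recht and R\'e proposed to show that shuffling lowers the risk of least mean squares by way of a noncommutative arithmetic-geometric mean inequality, which turned out to be false. We prove that a comparison of risks nevertheless holds on \emph{every individual problem}. For any convex quadratic summands with Hessians bounded by $L$, any starting point, any horizon, and any step sizes up to $1/L$, the cumulative prediction risk without replacement is at most a universal constant times the risk with replacement. For a constant step size $\gamma$ we determine both risks up to universal factors. They obey the same formula, except that without replacement the noise stops accumulating after one epoch. In the regression model of Recht and R\'e, the constant in the comparison is $1+O(\sqrt{\gamma L})$, uniformly in all other parameters. We also bound the last iterate without logarithmic losses. Examples show that the constant cannot be $1$, and that no constant suffices for general smooth convex summands.
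\end{abstract}

\section{Introduction}

Many of the oldest algorithms in signal processing and numerical linear algebra visit one equation at a time. Least mean squares and the Kaczmarz method are the standard examples, and both are instances of the incremental gradient method. Their analysis is simplest when every equation is drawn independently, that is, \emph{with replacement}~\citep[see][]{SV09,BM13}. Implementations more often sweep through the data in a fresh random order in each epoch, and this \emph{without-replacement} sampling tends to work better~\citep[see][]{Bottou09}.

\citet{RR12} set out to explain this observation. For a noisy least squares problem, they wanted to estimate the risk under both sampling models and show that it is smaller without replacement. To this end they conjectured a noncommutative arithmetic-geometric mean inequality. The conjecture was refuted by~\citet{LL20} and~\citet{DS20}, and the latter also found problems on which reshuffling converges more slowly. The inequality for expected products survives for matrices near the identity, as conjectured by~\citet{YSJ21} and proved by~\citet{Peng26}, but with $n$ summands it requires step sizes of order $1/(L\sqrt n)$~\citep{XLiu26}.

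A second line of work bypasses the conjecture and studies worst-case rates~\citep[see][]{GOP21,NJN19,MKR20,SS21}. Most recently, \citet{ZLiu26} proved an upper bound for reshuffling on smooth convex sums that is of no larger order than the standard bound for independent sampling, for step sizes up to order $1/L$. \citet{CZ26} extended it to the last iterate up to logarithms, and \citet{LS26} showed that the two models have the same worst-case complexity in coordinate descent. Such results compare guarantees over a class of problems. They leave open whether reshuffling could be far worse on a given problem, where independent sampling may do much better than its guarantee. Precise calculations are available for small step sizes~\citep{YYVS19} and for isotropic Gaussian data~\citep{DABR26}. \citet{Zou22} pointed out the lack of a sharp problem-dependent analysis of multi-pass least squares without replacement.

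In this paper we compare the risks themselves, on arbitrary data. Our main finding is that the noncommutativity of the Hessians affects the cumulative risk by no more than a universal factor. For a constant step size, and under either sampling model, one may replace every Hessian by the arithmetic mean $H$ of the Hessians, and the resulting problem can be solved by hand. Averaging the risk over $t$ steps, we obtain
\[
\begin{aligned}
\text{risk with replacement}&\ \asymp\ \text{risk of gradient descent}+\gamma\trace\big(S\min\{1,\gamma tH\}\big),\\
\text{risk without replacement}&\ \asymp\ \text{risk of gradient descent}+\gamma\trace\big(S\min\{1,\gamma tH,\gamma nH\}\big).
\end{aligned}
\]
Here $S$ is the covariance of the gradients, the minima act on the eigenvalues of $H$, and $\asymp$ hides only universal constants. Reshuffling is therefore never worse by more than a constant, and the formulas say when and by how much it is better. To our knowledge, this is the first comparison of the two risks that is valid for every least squares problem.

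Section~\ref{sec:main} proves these formulas and establishes the comparison for arbitrary step size schedules. It also states a bound on the last iterate, whose proof is in Appendix~\ref{sec:last}. In Section~\ref{sec:noise}, we return to the regression model of Recht and R\'e and show that the constant tends to one with the step size, at a rate that does not depend on $n$, the dimension, the conditioning, or the horizon. Section~\ref{sec:limits} gives two examples that mark the limits of these results, and we end with some open problems.

\section{Sampling in least squares problems}

Let $f_1,\ldots,f_n$ be convex quadratic functions on $\R^d$, where $n\ge2$, and let $f$ be their average. The incremental gradient method starts at a fixed vector $x_0$ and iterates
\begin{equation}\label{eq:igm}
x_s=x_{s-1}-\gamma_s\nabla f_{i_s}(x_{s-1})
\end{equation}
with deterministic step sizes $\gamma_s>0$. In the with-replacement model, the indices $i_s$ are independent and uniform on $[n]=\{1,\ldots,n\}$. In the without-replacement model, the steps are grouped into consecutive \emph{epochs} of length $n$, and each epoch follows an independent uniform permutation of $[n]$.

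\subsection{A one-dimensional example}

Take $f_i(x)=\frac12(x-y_i)^2$, where the $y_i$ have mean zero and variance $\sigma^2$. Start at the minimizer $x_0=0$ and use a constant step size $\gamma\le 1$. With replacement,
\[
\E[x_t^2]=\gamma^2\sigma^2\sum_{l<t}(1-\gamma)^{2l}\,,
\]
which is of order $\gamma\sigma^2\min\{1,\gamma t\}$. The error grows for about $1/\gamma$ steps and then levels off. Without replacement, the $y_i$ drawn in a complete epoch sum to zero. If $\gamma n$ is small, they receive nearly equal weights and nearly cancel. Only the unfinished epoch matters much, and the typical error is of order $\gamma\sigma^2\cdot\gamma n$. We will see that each eigendirection of a general problem behaves, in aggregate, like this example.

\subsection{Least mean squares in any dimension}

Let $H_i$ be the Hessian of $f_i$, assume $0\preceq H_i\preceq LI$, and set $H=\frac1n\sum_iH_i$. For a positive semidefinite $K$, write $\|p\|_K^2=p^TKp$. Given any \emph{target} $u\in\R^d$, we define the risk and the cumulative risk as
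\[
R(s)=\E\|x_s-u\|_H^2\qquad\text{and}\qquad\cR(t)=\sum_{s=1}^t\gamma_sR(s-1)\,.
\]
The subscripts $\wr$ and $\wo$ indicate the sampling model. The subscript $\gd$ refers to gradient descent on $f$ with the same starting point and step sizes.

Two targets are of particular interest. If $u$ minimizes $f$, then $R(s)=2\E[f(x_s)-f(u)]$. In the regression model of~\citet{RR12},
\begin{equation}\label{eq:model}
f_i(x)=\tfrac12(a_i^Tx-y_i)^2,\qquad y_i=a_i^Tx_\star+\omega_i\,,
\end{equation}
the choice $u=x_\star$ makes $R(s)$ the mean squared prediction error on the design $a_1,\ldots,a_n$. Note that Recht and R\'e measured the error in the Euclidean norm, whereas we use the prediction norm. The Kaczmarz algorithm with normalized rows is the case $\|a_i\|=1$ and $\gamma_s=1$.

Define
\[
g_i=-\nabla f_i(u),\quad\bar g=\frac1n\sum_ig_i,\quad\tg_i=g_i-\bar g,\quad S=\frac1n\sum_i\tg_i\tg_i^T,\quad\tH_i=H_i-H\,.
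\]
In all proofs we translate so that $u=0$. Then~\eq{igm} reads
\begin{equation}\label{eq:x}
x_s=(I-\gamma_sH_{i_s})x_{s-1}+\gamma_sg_{i_s}=W_{s,0}x_0+\sum_{j=1}^s\gamma_jW_{s,j}g_{i_j}\,,
\end{equation}
where $W_{s,j}=(I-\gamma_sH_{i_s})\cdots(I-\gamma_{j+1}H_{i_{j+1}})$. The vectors $g_i$ are arbitrary, and $x_s$ is linear in $(x_0,g_1,\ldots,g_n)$. Without replacement, the factors in~\eq{x} are dependent and do not commute, and even $\E[x_s]$ does not follow gradient descent.

\section{Theorems comparing the risks of the two sampling models}\label{sec:main}

We write $a\lesssim b$ if $a\le Cb$ for a universal constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. These constants never depend on the data, $n$, $d$, the step sizes, or the horizon. Each theorem in this section holds for every problem, every starting point, and every target.

\begin{theorem}[Comparison of risks]\label{thm:compare}
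For all step sizes $\gamma_s\le1/L$ and all $t\ge1$,
\[
\cR_\wo(t)\lesssim\cR_\wr(t)\,.
\]
\end{theorem}

For a constant step size $\gamma$, let $\phi(h)=\min\{1,h\}$ and define
\begin{equation}\label{eq:V}
V(k):=\gamma^2\sum_{l=0}^{k-1}\trace\big(SH(I-\gamma H)^{2l}\big)\asymp\gamma\trace\big(S\,\phi(\gamma kH)\big)\,.
\end{equation}
The equivalence follows from the scalar estimates
\begin{equation}\label{eq:scalar}
h\sum_{l<k}(1-h)^{2l}\asymp h\sum_{l<k}(1-h)^l\asymp\phi(kh)\qquad\text{for }0\le h\le1\,.
\end{equation}

\begin{theorem}[Exact order of the risks]\label{thm:order}
For a constant step size $\gamma\le1/L$ and all $t\ge2$,
\[
\cR_\wr(t)\asymp\cR_\gd(t)+\gamma t\,V(t)\qquad\text{and}\qquad\cR_\wo(t)\asymp\cR_\gd(t)+\gamma t\,V(\min\{t,n\})\,.
\]
\end{theorem}

Suppose, for example, that $H\succ0$ and $u$ is the minimizer. The long-run average risk then has order $\gamma\trace(S)$ with replacement and $\gamma\trace(S\phi(\gamma nH))$ without. Reshuffling gains a large factor precisely when nearly all of the gradient variance lies in directions whose curvature is far below $1/(\gamma n)$.

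\begin{theorem}[The last iterate]\label{thm:last}
For a constant step size $\gamma\le1/L$ and all $t\ge1$,
\[
R_\wo(t)\ \lesssim\ R_\gd(t)+V(\min\{t,n\})+\frac{\|x_0-u\|^2}{\gamma t}\ \lesssim\ R_\wr(t)+\frac{\|x_0-u\|^2}{\gamma t}\,.
\]
\end{theorem}

Taking $x_0=u$ shows that the part of the risk caused by noise can be compared at each single step. Taking $u$ to be a minimizer gives
\[
\E_\wo[f(x_t)-f(u)]\lesssim\frac{\|x_0-u\|^2}{\gamma t}+\gamma\trace\big(S\phi(\gamma nH)\big)\,.
\]
For quadratics, this removes the logarithms from both the bound and the step size restriction of~\citet{CZ26}, and it refines their noise term $\gamma\min\{1,\gamma nL\}\trace(S)$. For a consistent system with unit rows, it says that the reshuffled Kaczmarz algorithm has mean squared residual $O(\|x_0-u\|^2/t)$ at every step, whatever the condition number. The with-replacement version of this last statement is due to~\citet{DD26}. See~\citet{ASSK25} and~\citet{SK26} for related bounds with smooth convex summands.

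In the proofs, we fix the horizon $t$ and a number $\alpha\le1$ such that $\gamma_sH_i\preceq\alpha I$ for all $s$ and $i$. We repeatedly use that $H_i\preceq nH$, and hence that
\begin{equation}\label{eq:basic}
\|\gamma_sH_ip\|^2\le\alpha\gamma_s\|p\|_{H_i}^2\qquad\text{and}\qquad\|\gamma_s\tH_ip\|\le2\sqrt{\alpha n\gamma_s}\,\|p\|_H\,.
\end{equation}
When the step size is constant, we absorb it into the $f_i$. This multiplies $R$ and $V$ by $\gamma$ and lets us assume $\gamma_s=1$ and $H_i\preceq\alpha I$, with $\alpha=\gamma L$. We call this the case of \emph{unit steps}.

\subsection{What happens when the Hessians are all equal?}

We compare $x_s$ with the process that uses the same indices but the mean Hessian:
\[
z_0=x_0,\qquad z_s=(I-\gamma_sH)z_{s-1}+\gamma_sg_{i_s}\,.
\]
This device is standard for independent samples~\citep{AMP00,BM13}, and \citet{YYVS19} used it for reshuffling with small steps. Our task will be to control it with no smallness assumption.

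Let $M_{s,j}=\prod_{j<r\le s}(I-\gamma_rH)$, and let $J_s$ be the set of steps that precede $s$ in its own epoch. For any process $w$, define
\[
[w]^2=\sum_{s=1}^t\gamma_s\E\|w_{s-1}\|_H^2\,,
\]
so that $\cR(t)=[x]^2$. The noise injected during the current epoch is measured by
\[
\nu_s=\sum_{j\in J_s}\gamma_j^2\trace(SHM_{s-1,j}^2)\qquad\text{and}\qquad N^2=\sum_{s=1}^t\gamma_s\nu_s\,.
\]
For unit steps, $\nu_s=V(|J_s|)$.

\begin{lemma}\label{lem:z}
We have $\E_\wo\|z_s\|_H^2\le\E_\wr\|z_s\|_H^2$ for all $s$, and $N\le[z]_\wr$. For unit steps and $t\ge2$,
\[
[z]_\wr^2\asymp\cR_\gd(t)+tV(t),\qquad[z]_\wo^2\asymp\cR_\gd(t)+tV(\min\{t,n\}),\qquad N\lesssim[z]_\wo\,.
\]
\end{lemma}

\begin{proof}
The mean of $z_s$ is the gradient descent iterate, and $z_s-\E z_s=\sum_{j\le s}C_j\tg_{i_j}$ with $C_j=\gamma_jM_{s,j}$. With replacement, the variance $\E\|z_s-\E z_s\|_H^2$ equals $\sum_j\trace(SHC_j^2)$, and so $N\le[z]_\wr$. Without replacement, each ordered pair $j\ne l$ in a common epoch adds $-\trace(SHC_jC_l)/(n-1)$. These terms are nonpositive because $H$, $C_j$, and $C_l$ commute and are positive semidefinite. This proves the first claim.

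Now take unit steps. The function $V$ is nondecreasing and concave with $V(0)=0$, so $V(k)\ge\frac kmV(m)$ for $k\le m$. With replacement, the variance at time $s$ is $V(s)$, and
\begin{equation}\label{eq:Vsum}
\tfrac14tV(t)\le\sum_{s<t}V(s)\le tV(t)\qquad\text{for }t\ge2\,.
\end{equation}
Without replacement, each epoch contributes the nonnegative quantity
\[
\frac1{n-1}\trace\Big(SH\Big(n\sum_jC_j^2-\Big(\sum_jC_j\Big)^2\Big)\Big)\,,
\]
where $j$ ranges over the steps of that epoch taken so far. By Cauchy--Schwarz, an unfinished epoch with $k$ steps contributes between $(1-k/n)V(k)$ and $V(k)$. For the finished epochs, let $\mu<1$ be an eigenvalue of $I-H$ and let $\bar\mu$ be the mean of $1,\mu,\ldots,\mu^{n-1}$. Then
\[
\sum_{m\ge0}\mu^{2mn}\frac n{n-1}\sum_{l<n}(\mu^l-\bar\mu)^2\le\frac2{1-\mu^{2n}}\sum_{l<n}(\mu^l-\mu^n)^2\le\frac{2(1-\mu^n)^2}{1-\mu^{2n}}\sum_{l<n}\mu^{2l}\le2\sum_{l<n}\mu^{2l}\,.
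\]
Together they contribute at most $2V(n)$, and the variance at time $s$ is at most $3V(\min\{s,n\})$. In the other direction, for $1\le m<n$,
\[
\sum_{k\le m}\Big(1-\frac kn\Big)V(k)\ge V(m)\sum_{k\le m}\Big(1-\frac k{m+1}\Big)\frac km=\frac{m+2}6V(m)\ge\frac16\sum_{k\le m}V(k)\,.
\]
Thus $[z]_\wo^2\ge\cR_\gd(t)+N^2/6$. Finally, $N^2\gtrsim tV(\min\{t,n\})$ by~\eq{Vsum}.
\end{proof}

\subsection{How strongly does the iterate depend on the next sample?}

Let $w_{s-1}$ be a function of $i_1,\ldots,i_{s-1}$ in the without-replacement model. Choose a position $j$ uniformly among the $n$ positions of the epoch containing $s$, independently of the ordering. Exchange $i_j$ and $i_s$, and let $w'_{s-1}$ be the value of $w_{s-1}$ on the new sequence. The symbol $i_s$ continues to denote the original index. Exchange couplings of this kind are used by~\citet{NJN19}, \citet{SKM21}, and~\citet{ZLiu26}.

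The new sequence has the original distribution and is independent of $j$. Since $i_s$ is its entry in position $j$, we conclude that \emph{$w'_{s-1}$ is a copy of $w_{s-1}$ that is independent of $i_s$}. In particular, $\E\|w_{s-1}\|_H^2=\E\|w'_{s-1}\|_{H_{i_s}}^2$. Define
\[
[w]_*^2=\sum_{s=1}^t\gamma_s\E\|w_{s-1}\|_{H_{i_s}}^2\qquad\text{and}\qquad[w]_\delta^2=\sum_{s=1}^t\gamma_s\E\|w'_{s-1}-w_{s-1}\|_{H_{i_s}}^2\,.
\]
By Minkowski's inequality, each of $[w]$, $[w]_*$, and $[w]_\delta$ is at most the sum of the other two.

We will study the error $e_s=x_s-z_s$ through the quantities
\[
\bar e^{\,2}=\max_{s\le t}\E\|e_s\|^2,\qquad d_s=\E\|e'_{s-1}-e_{s-1}\|^2,\qquad D^2=\sum_{s=1}^td_s\,.
\]
Clearly $[e]_\delta\le\sqrt\alpha D$. The exchange has no effect unless $j\in J_s$, in which case $z'_{s-1}-z_{s-1}=\gamma_jM_{s-1,j}(g_{i_s}-g_{i_j})$. The second moment matrix of $g_{i_s}-g_{i_j}$ is at most $4S$, and $H_{i_s}\preceq nH$. Therefore
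\begin{equation}\label{eq:zdelta}
\E\|z'_{s-1}-z_{s-1}\|_{H_{i_s}}^2\le4\nu_s,\qquad[z]_\delta\le2N,\qquad[z]_*\le[z]+2N\,.
\end{equation}

Next we record two energy inequalities. Abbreviate $i=i_s$, $\gamma=\gamma_s$, and drop the subscript $s-1$. The error satisfies both
\begin{equation}\label{eq:erec}
e_s=(I-\gamma H_i)e-\gamma\tH_iz\qquad\text{and}\qquad e_s=(I-\gamma H)e-\gamma\tH_ix\,.
\end{equation}
For $0\preceq K\preceq I$ we have $\|(I-K)e\|^2\le\|e\|^2-\|e\|_K^2$ and $2\ip{Ke}b\le\frac12\|e\|_K^2+2\|b\|^2$. Expanding the squares in~\eq{erec} and using~\eq{basic} gives
\begin{align}
\|e_s\|^2&\le\|e\|^2-\tfrac\gamma2\|e\|_{H_i}^2+6\alpha\gamma\big(\|z\|_{H_i}^2+\|z\|_H^2\big)-2\gamma\ip e{\tH_iz}\,,\label{eq:up}\\
\|e_s\|^2&\le\|e\|^2-\tfrac\gamma2\|e\|_H^2+6\alpha\gamma\big(\|x\|_{H_i}^2+\|x\|_H^2\big)-2\gamma\ip e{\tH_ix}\,.\label{eq:down}
\end{align}
With replacement, the last terms have mean zero. Without replacement, for $w=x$ or $w=z$,
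\[
-\E\ip e{\tH_iw}=\E\ip{e'}{H_iw'}-\E\ip e{H_iw}=\E\ip{e'-e}{H_iw'}+\E\ip e{H_i(w'-w)}\,,
\]
and Cauchy--Schwarz yields
\begin{equation}\label{eq:cross}
\gamma\big|\E\ip e{\tH_iw}\big|\le\big(\alpha d_s\,\gamma\E\|w\|_H^2\big)^{1/2}+\gamma\big(\E\|e\|_{H_i}^2\,\E\|w'-w\|_{H_i}^2\big)^{1/2}\,.
\end{equation}
The right side sums over $s\le t$ to at most $\sqrt\alpha D[w]+[e]_*[w]_\delta$. Since $e_0=0$, summing~\eq{up} and using~\eq{zdelta} gives
\begin{align}
\bar e^{\,2}+[e]_*^2&\lesssim\alpha\big([z]^2+N^2\big)+\sum_{s=1}^t\gamma_s\big|\E\ip{e_{s-1}}{\tH_{i_s}z_{s-1}}\big|\label{eq:sum1}\\
&\lesssim\alpha\big([z]^2+N^2\big)+\sqrt\alpha D[z]+[e]_*N\,.\label{eq:sum2}
\end{align}

It remains to bound $D$. An exchange can move $x$ by a full gradient step, even in a direction so flat that the risk barely notices. This is why stability bounds for $x$ involve the whole of $\trace(S)$. The next lemma shows that such movements cancel in $x-z$.

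\begin{lemma}\label{lem:stable}
For every $s$,
\[
d_s\lesssim\frac\alpha n\sum_{j\in J_s}\Big(\gamma_j\E\|x_{j-1}\|_{H_{i_j}}^2+\gamma_j^2\sum_{j<r<s}\gamma_r\trace(SHM_{r-1,j}^2)\Big)\,.
\]
Consequently, $D^2\lesssim\alpha([x]_*^2+N^2)$.
\end{lemma}

\begin{proof}
The second claim follows from the first because each $j$ lies in fewer than $n$ of the sets $J_s$. If the exchanged position is $j\in J_s$, then
\begin{equation}\label{eq:swap}
e'_{s-1}-e_{s-1}=\gamma_jW_{s-1,j}(H_{i_j}-H_{i_s})x_{j-1}+\gamma_j(W_{s-1,j}-M_{s-1,j})(g_{i_s}-g_{i_j})\,.
\end{equation}
The matrix $W_{s-1,j}$ is a contraction, and $(x_{j-1},i_s)$ is distributed as $(x_{j-1},i_j)$. So the first term has mean square at most $4\alpha\gamma_j\E\|x_{j-1}\|_{H_{i_j}}^2$.

This proves the lemma when all $g_i$ vanish. In that case $N=0$ and $D\lesssim\sqrt\alpha([e]_*+[z])$, so~\eq{sum2} gives $\bar e^{\,2}\lesssim\alpha[z]^2$. That is, for every collection of Hessians, every horizon, and every fixed $p$,
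\begin{equation}\label{eq:track}
\E\|(W_{t,0}-M_{t,0})p\|^2\lesssim\alpha\sum_{r=1}^t\gamma_r\|M_{r-1,0}p\|_H^2\,.
\end{equation}
This bound is trivially true for a collection of size one as well.

We use~\eq{track} to treat the second term of~\eq{swap}. That term vanishes unless $j<s-1$, so we may assume $n\ge3$. Condition on $i_j=a$ and $i_s=b$. The indices in between are sampled without replacement from the other $n-2$ summands, whose mean Hessian $\hat H$ satisfies
\[
\hat H\preceq3H\qquad\text{and}\qquad H-\hat H=(\tH_a+\tH_b)/(n-2)\,.
\]
Let $v_r=M_{r,j}(g_b-g_a)$, define $\hat v_r$ in the same way with $\hat H$ in place of $H$, and put $\theta^2=\sum_{j<r<s}\gamma_r\|v_{r-1}\|_H^2$. Then
\[
\hat v_r-v_r=(I-\gamma_r\hat H)(\hat v_{r-1}-v_{r-1})+\gamma_r(H-\hat H)v_{r-1}\,.
\]
There are at most $n-2$ forcing terms. By~\eq{basic} and Cauchy--Schwarz, their norms sum to at most $4\sqrt{\alpha n/(n-2)}\,\theta\le7\sqrt\alpha\,\theta$. Since $\|(I-\gamma_r\hat H)p\|^2\le\|p\|^2-\gamma_r\|p\|_{\hat H}^2$, a forcing term contributes at most its norm to each of
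\[
\|\hat v_{s-1}-v_{s-1}\|\qquad\text{and}\qquad\Big(\sum_{j<r<s}\gamma_r\|\hat v_{r-1}-v_{r-1}\|_{\hat H}^2\Big)^{1/2}\,.
\]
Both are thus at most $7\sqrt\alpha\,\theta$, and in particular $\sum_{j<r<s}\gamma_r\|\hat v_{r-1}\|_{\hat H}^2\lesssim\theta^2$. Applying~\eq{track} to the smaller collection gives $\E\|W_{s-1,j}v_j-\hat v_{s-1}\|^2\lesssim\alpha\theta^2$. Hence $\E\|W_{s-1,j}v_j-v_{s-1}\|^2\lesssim\alpha\theta^2$, and averaging over $a$ and $b$ completes the proof.
\end{proof}

\subsection{Can reshuffling be much worse?}

\begin{proposition}\label{prop:upper}
Without replacement,
\[
\bar e+[e]+[e]_*\lesssim\sqrt\alpha\,[z]+N,\qquad[x]+[x]_*\lesssim[z]+N,\qquad D\lesssim\sqrt\alpha\,([z]+N)\,.
\]
With replacement, the first two bounds hold with $N$ replaced by zero, and moreover
\begin{equation}\label{eq:wr}
\max\{\bar e,[e]\}\le\sqrt\alpha\,[x]\,,\qquad\text{so that}\qquad[z]_\wr\le(1+\sqrt\alpha)[x]_\wr\,.
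\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:stable} and~\eq{zdelta} give $D\lesssim\sqrt\alpha([e]_*+[z]+N)$. Substituting into~\eq{sum2},
\[
\bar e^{\,2}+[e]_*^2\lesssim\alpha[z]^2+N^2+[e]_*(\alpha[z]+N)\,.
\]
This bounds $\bar e$ and $[e]_*$, and hence $D$. The other bounds follow from $[e]\le[e]_*+\sqrt\alpha D$ and $x=z+e$.

With replacement, $[w]_*=[w]$ and the cross term in~\eq{up} has mean zero, so the first two bounds follow by summation. In the second recursion of~\eq{erec}, the forcing term is centered given the past. Therefore
\[
\E\|e_s\|^2\le\E\|e_{s-1}\|^2-\gamma_s\E\|e_{s-1}\|_H^2+\alpha\gamma_s\E\|x_{s-1}\|_H^2\,,
\]
which sums to~\eq{wr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
We have
\[
[x]_\wo\lesssim[z]_\wo+N\le2[z]_\wr\le4[x]_\wr\,.
\]
The outer inequalities come from Proposition~\ref{prop:upper}, and the middle one is Lemma~\ref{lem:z}.
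\end{proof}

\subsection{How much better can it be?}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Take unit steps. By Lemma~\ref{lem:z}, it suffices to show $[x]\asymp[z]$ in both models. With replacement, this is Proposition~\ref{prop:upper}. Without replacement, $N\lesssim[z]$, so the same proposition shows that $[x]$, $[x]_*$, $[e]_*$, and $D$ are all $O([z])$. We must prove $[z]\lesssim[x]$.

Let $X=[x]+[x]_*$, and recall that $[x]_\delta\le X$. Summing~\eq{down} and using~\eq{cross} gives
\[
[e]^2\lesssim X^2+D[x]+[e]_*[x]_\delta\lesssim X^2+X[z]\,.
\]
Since $[z]\le[x]+[e]$, it follows that
\begin{equation}\label{eq:low}
[z]\lesssim[x]+[x]_*\,.
\end{equation}
To remove $[x]_*$, fix $0<\epsilon\le1/2$, write $k=|J_s|$, and call step $s$ \emph{late} if $n-k<\epsilon n$. The exchanged position lies outside $J_s$ with probability $1-k/n$, independently of the ordering, and then $x'_{s-1}=x_{s-1}$. So for a step that is not late,
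\[
\E\|x_{s-1}\|_{H_{i_s}}^2\le\epsilon^{-1}\E\|x_{s-1}\|_H^2\,.
\]
For a late step, we use Lemma~\ref{lem:stable} and~\eq{zdelta} instead:
\[
\E\|x_{s-1}\|_{H_{i_s}}^2-2\E\|x_{s-1}\|_H^2\le2\E\|x'_{s-1}-x_{s-1}\|_{H_{i_s}}^2\lesssim\frac1n\sum_{j\in J_s}\E\|x_{j-1}\|_{H_{i_j}}^2+V(k)\,.
\]
Each epoch has at most $\epsilon n$ late steps. If an epoch contains a late step $s\le t$ and $m$ is the largest value of $k$ it reaches, then $m>n/2$, and by~\eq{Vsum} the epoch contributes at least $nV(m)/8$ to $N^2$. Summing over all steps, we find
\[
[x]_*^2\lesssim\epsilon^{-1}[x]^2+\epsilon\big([x]_*^2+N^2\big)\lesssim\epsilon^{-1}[x]^2+\epsilon[z]^2\,.
\]
Insert this into~\eq{low} and choose $\epsilon$ to be a small universal constant.
\end{proof}

\section{Random noise}\label{sec:noise}

So far the vectors $g_i$ were arbitrary, and they could line up with the Hessians to create a systematic drift. Random noise does not line up in this way, and we can identify the constant.

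\begin{theorem}\label{thm:one}
In the model~\eq{model}, let the $a_i$ be any vectors with $\|a_i\|^2\le L$. Let the $\omega_i$ be uncorrelated, with mean zero and finite variances, and independent of the ordering. Take $u=x_\star$ and average the risks over the noise. Then for a constant step size $\gamma\le1/L$, every $x_0$, and every $t$,
\[
\cR_\wo(t)\le\big(1+C\sqrt{\gamma L}\big)\cR_\wr(t)\,,
\]
where $C$ is a universal constant.
\end{theorem}

\begin{proof}
Take unit steps and $t\ge2$, the case $t=1$ being trivial. The iterates are linear in $(x_0,g_1,\ldots,g_n)$, and the $g_i$ are centered and uncorrelated. Each risk therefore splits into one term for $x_0$ and one for each $g_i$. So it suffices to treat two deterministic cases: all $g_i$ vanish, or $x_0=0$ and only one of the $g_i$ is nonzero. Put $Z=[z]_\wr$. We will show in both cases that
\begin{equation}\label{eq:goal}
[e]_\wo\lesssim\sqrt\alpha\,Z\,.
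\end{equation}
The theorem then follows from $[x]_\wo\le Z+[e]_\wo$ and~\eq{wr}.

In the first case $N=0$, and~\eq{goal} is Proposition~\ref{prop:upper}. In the second, let $g_a=g$ be the nonzero vector. We know that $[z]_\wo\le Z$, $N\le Z$, and $D\lesssim\sqrt\alpha Z$, and we need a better estimate of the cross terms in~\eq{sum1}. Fix $s$, let $k=|J_s|$ and $M=I-H$, and define
\[
\Gamma_k=\sum_{l<k}M^l,\qquad\zeta=\sum_{j\in J_s}M^{s-1-j}\tg_{i_j},\qquad w=z_{s-1}+\frac\zeta{n-1},\qquad b_i=\frac{\tH_i\Gamma_k\tg_i}{n-1}\,.
\]
We again drop the subscript $s-1$. Averaged over the exchanged position alone, both $z'-z$ and $\zeta'-\zeta$ equal $(\Gamma_k\tg_{i_s}-\zeta)/n$. The same average of $w'$ is therefore $z+\Gamma_k\tg_{i_s}/(n-1)$. Writing $\bar b=\frac1n\sum_ib_i$, we obtain
\begin{equation}\label{eq:drift}
-\E\ip e{\tH_{i_s}z}=\E\ip e{b_{i_s}-\tH_{i_s}w'}=\E\ip{e-e'}{b_{i_s}-\tH_{i_s}w'}+\ip{\E e}{\bar b}\,.
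\end{equation}
The second equality holds because $(e',w')$ is independent of $i_s$ and $\sum_i\tH_i=0$.

By the same independence, and since $\E\|\zeta\|_H^2\le V(k)$,
\[
\E\|\tH_{i_s}w'\|^2\le\alpha\E\|w\|_H^2\lesssim\alpha\big(\E\|z\|_H^2+V(k)\big)\,.
\]
By~\eq{basic} and $\Gamma_k^2\preceq k\sum_{l<k}M^{2l}$, we also have $\E\|b_{i_s}\|^2\lesssim\alpha V(k)$. So the first terms on the right of~\eq{drift} have absolute values summing to $O(D\sqrt\alpha Z)=O(\alpha Z^2)$.

For the last term, note that $\bar b=\tH_a\Gamma_kg/(n(n-1))$. Split $g=g^++g^-$, where $g^+$ lies in the eigenspaces of $H$ with eigenvalue at least $1/t$ and $g^-$ in the others. We apply~\eq{basic} to $\tH_a\E e$ for the part $g^+$, and to $\tH_a\Gamma_kg^-$ for the part $g^-$. Since $\Gamma_k\preceq(n-1)I$,
\[
|\ip{\E e}{\bar b}|\le2\sqrt{\alpha/n}\,\big(\|\E e\|_H\|g^+\|+\|\E e\|\,\|g^-\|_H\big)\,.
\]
The sum of these terms over $s\le t$ is at most
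\[
2\sqrt\alpha\,([e]+\bar e)\Big(\frac tn\|g\|_{\phi(tH)}^2\Big)^{1/2}\lesssim\sqrt\alpha\,([e]+\bar e)Z\,.
\]
Here we used $S=\frac{n-1}{n^2}gg^T$, together with~\eq{V} and Lemma~\ref{lem:z}. Now~\eq{sum1} gives
\[
\bar e^{\,2}+[e]_*^2\lesssim\alpha Z^2+\sqrt\alpha\,([e]+\bar e)Z\,.
\]
Since $[e]\le[e]_*+\sqrt\alpha D\le[e]_*+O(\alpha Z)$, this implies~\eq{goal}.
\end{proof}

\section{Two limiting examples}\label{sec:limits}

\subsection{Can the constant be one?}

It cannot, even for two noiseless equations and arbitrarily small steps. For $n=2$, $u=0$, and $g_1=g_2=0$, the two risks agree at times $0$ and $1$. Expanding the products of two factors gives
\[
R_\wr(2)-R_\wo(2)=\tfrac{\gamma^2}2\ip{(H_1-H_2)x_0}{(H_1^2-H_2^2)x_0}+O(\gamma^3)\,.
\]
Take $H_i=a_ia_i^T$ with $a_1=(1,0)$ and $a_2=(3,1)$, and start at $x_0=(4,-11)$. The two vectors in the inner product are $(1,-1)$ and $(-26,-10)$. Thus $R_\wo(2)-R_\wr(2)=8\gamma^2+O(\gamma^3)$, and $\cR_\wo(3)>\cR_\wr(3)$ for all small $\gamma$.

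\subsection{Must the summands be quadratic?}

The worst-case bounds of~\citet{ZLiu26} hold for all smooth convex sums. The comparison on individual problems does not, because accumulated noise can carry the iterate across a nearly flat region.

\begin{proposition}
For every $A>0$ there are two convex functions on $\R$ with $1$-Lipschitz derivatives and a horizon $t$ such that, with $\gamma=1$ and $x_0=0$,
\[
\sum_{s<t}\E_\wo[f(x_s)-\min f]>A\sum_{s<t}\E_\wr[f(x_s)-\min f]\,.
\]
\end{proposition}

\begin{proof}
Let $b\ge12$ be an even integer, $\eta=b^{-3}$, and $t=b^3/8$. Take the summands $f(x)\pm x$, where
\[
f(x)=\tfrac14(-x)_+^2+\tfrac\eta2(b-x)_+^2\,.
\]
Then $\min f=0$ and $x_s=x_{s-1}+p(x_{s-1})+\xi_s$, where $\xi_s=\pm1$ and $p(x)=\frac12(-x)_++\eta(b-x)_+\ge0$. By induction, $x_s\ge-2$.

Without replacement, the partial sums of the $\xi_s$ lie in $[-1,1]$. The first term of $p$ is at most $1$ and acts only while the total drift is below $1$, so it contributes at most $2$ in all. The second contributes at most $2\eta b$ per step. Hence $x_s\le3+b/4\le b/2$ for $s\le t$, and $\sum_{s<t}f(x_s)\ge b^2/64$.

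With replacement, the map $x\mapsto x+p(x)$ is nondecreasing, nonexpansive, and fixes $b$. So $\E(x_t-b)^2\le b^2+t$, and $\E x_t\lesssim b^{3/2}$. The first term of $f$ is at most $p$ on $[-2,\infty)$, so its expected sum is at most $\E x_t$. For the second term, let $\psi$ be the $C^1$ function that vanishes on $(-\infty,-2]$, has $\psi''=1$ on $(-2,b+1)$, and is affine beyond. It is convex and nondecreasing. Thus $\psi(x_s)$ is a submartingale, and it gains at least $1/2$ in conditional expectation whenever $x_s\le b$. The expected number of such $s<t$ is at most
\[
2\E\psi(x_t)\le2(b+3)\E[x_t+2]\lesssim b^{5/2}\,,
\]
and the second term of $f$ is $O(1/b)$ at each of them. Hence $\sum_{s<t}\E_\wr f(x_s)\lesssim b^{3/2}$, and the ratio of the two sums is at least of order $\sqrt b$.
\end{proof}

\section{Discussion and open problems}

The arithmetic-geometric mean conjecture asked for an exact inequality between matrix products. For comparing risks, a weaker property turns out to be enough: the difference between the true iteration and its commutative model is stable under the exchange of two samples. We have made no attempt to optimize constants. In particular, we do not know whether $\sqrt{\gamma L}$ is the right order in Theorem~\ref{thm:one}.

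\paragraph{Other norms.} Proposition~\ref{prop:upper} controls the Euclidean error $\bar e$ in both models, and the first claim of Lemma~\ref{lem:z} holds with $H+\lambda I$ as the weight. Theorem~\ref{thm:compare} therefore remains true when the risk is measured in $\|\cdot\|_{H+\lambda I}$ with $0\le\lambda\le1/\sum_{s\le t}\gamma_s$. This covers the test error whenever the population covariance is within constant factors of such a matrix. The question of~\citet{Zou22} about test error in general overparametrized problems is not settled by our results.

\paragraph{The last iterate.} The examples of~\citet{DS20} indicate that the term $\|x_0-u\|^2/(\gamma t)$ in Theorem~\ref{thm:last} cannot simply be dropped. It would be interesting to know how far it can be reduced, and whether Theorems~\ref{thm:last} and~\ref{thm:one} extend to arbitrary step size schedules.

\paragraph{Structured nonlinear losses.} Our counterexample uses a function whose curvature varies by an unbounded factor. Does a comparison on individual problems hold for logistic regression, or for other losses whose Hessians change slowly?

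\appendix

\section{Proof of the bound on the last iterate}\label{sec:last}

We take unit steps and write $M=I-H$, $\Gamma_k=\sum_{l<k}M^l$, and $\phi_k=\phi(kH)$. The gradient descent iterate is $M^kx_0+\Gamma_k\bar g$, and $\phi_k/k\preceq H$.

The proof is a leave-one-out argument. Deleting any one term of an exchangeable sequence has the same effect in distribution as deleting the last. The progress made in the last step is therefore an average over all possible deletions. We apply this first to the steps of one epoch, and then to whole epochs.

\subsection{Products of contractions}

\begin{lemma}\label{lem:prod}
Let $0\preceq K_j\preceq I$ and $T_j=(I-K_k)\cdots(I-K_{j+1})$. For all vectors $p_1,\ldots,p_k$,
\[
\Big\|\sum_{j=1}^kT_jK_jp_j\Big\|^2\le\sum_{j=1}^k\|p_j\|_{K_j}^2\,.
\]
If the $K_j$ are random with $\E K_j\preceq2H$, then $\E\|(I-T_0)p\|^2\lesssim\|p\|_{\phi_k}^2$ for every fixed $p$.
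\end{lemma}

\begin{proof}
For any $q$, we have $\|T_j^Tq\|_{K_j}^2\le\|T_j^Tq\|^2-\|T_{j-1}^Tq\|^2$, and so $\sum_j\|T_j^Tq\|_{K_j}^2\le\|q\|^2$. The first claim follows by pairing the sum with $q$ and applying Cauchy--Schwarz. For the second, split $p=p^++p^-$ at the eigenvalue $1/k$ of $H$. We have $\|(I-T_0)p^+\|\le2\|p^+\|$. Since $I-T_0=\sum_jT_jK_j$, the first claim gives $\E\|(I-T_0)p^-\|^2\le2k\|p^-\|_H^2$.
\end{proof}

\subsection{Deleting one step}

\begin{lemma}\label{lem:step}
Let $Q(k)=\|x_0\|_{\phi_k}^2/k+\|\Gamma_k\bar g\|_H^2+V(k)$. Then $R_\wo(k)\lesssim Q(k)$ for $1\le k\le n$, and $R_\wr(k)\lesssim Q(k)$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Take the horizon to be $k$, and write $Q=Q(k)$ and $U_k=\E\|e_{k-1}\|_{H_{i_k}}^2$. By~\eq{scalar} and Lemma~\ref{lem:z}, we have $[z]^2+N^2\lesssim kQ$ and $\E\|z_{k-1}\|_H^2+\E\|z_k\|_H^2\lesssim Q$. Proposition~\ref{prop:upper} then gives $[x]_*^2+\E\|e_k\|^2\lesssim kQ$. Without replacement we also have $\nu_k\le Q$, and $d_k\lesssim Q$ by Lemma~\ref{lem:stable}, since $k\le n$. Applying~\eq{up}, \eq{cross}, and~\eq{zdelta} at the single step $s=k$, we obtain in both models
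\begin{equation}\label{eq:U}
U_k\le4\big(\E\|e_{k-1}\|^2-\E\|e_k\|^2\big)+O(Q)\,.
\end{equation}

Let $e^{(j)}$ be the final error when $i_j$ is deleted from $i_1,\ldots,i_k$. The pair $(e^{(j)},i_j)$ is distributed as $(e_{k-1},i_k)$. With $\delta_j=e^{(j)}-e_k$, we have
\begin{equation}\label{eq:jack}
k\big(\E\|e_{k-1}\|^2-\E\|e_k\|^2\big)=2\E\Big\langle e_k,\sum_j\delta_j\Big\rangle+\sum_j\E\|\delta_j\|^2\,,
\end{equation}
and
\[
\delta_j=W_{k,j}H_{i_j}x_{j-1}-M^{k-j}Hz_{j-1}-(W_{k,j}-M^{k-j})g_{i_j}\,.
\]
Given $i_j$, every other Hessian in the sequence has mean at most $2H$. Applying Lemma~\ref{lem:prod} to both $W_{k,j}$ and $M^{k-j}$, the last term has mean square of order at most
\[
\frac1n\sum_i\|g_i\|_{\phi_k}^2=\|\bar g\|_{\phi_k}^2+\trace(S\phi_k)\lesssim Q\,.
\]
Here we used~\eq{scalar} and $\Gamma_k\succeq I$. Hence $\sum_j\E\|\delta_j\|^2\lesssim[x]_*^2+[z]^2+kQ\lesssim kQ$. Next, by~\eq{x},
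\[
\sum_j\delta_j=\sum_jW_{k,j}H_{i_j}x_{j-1}-\sum_jM^{k-j}Hz_{j-1}-e_k+(W_{k,0}-M^k)x_0\,.
\]
By Lemma~\ref{lem:prod}, the first two terms have mean squares at most $[x]_*^2$ and $[z]^2$, and the last has mean square $O(\|x_0\|_{\phi_k}^2)$. So $\E\|\sum_j\delta_j\|^2\lesssim kQ$. The right side of~\eq{jack} is thus $O(kQ)$, and~\eq{U} gives $U_k\lesssim Q(k)$.

Note that $Q(k+1)\lesssim Q(k)$. With replacement, $\E\|e_k\|_H^2=U_{k+1}\lesssim Q$. Without replacement, we write $H=\frac1n\sum_{j\le n}H_{i_j}$ and use $e_k=e^{(j)}-\delta_j$ for $j\le k$:
\[
\E\|e_k\|_H^2\le\frac{2k}nU_k+\frac2n\sum_{j\le k}\E\|\delta_j\|^2+\frac{n-k}nU_{k+1}\lesssim Q\,.
\]
The last term is absent when $k=n$. Adding $z_k$ completes the proof.
\end{proof}

\subsection{Deleting one epoch}

\begin{lemma}\label{lem:epoch}
For all $t\ge1$ and all fixed $p$, we have $\E_\wo\|W_{t,0}p\|_H^2\lesssim\|p\|_{\phi_t}^2/t\le\|p\|_H^2$.
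\end{lemma}

\begin{proof}
Consider the problem with $x_0=p$ and all $g_i=0$. Then $[z]^2\asymp\|p\|_{\phi_t}^2$, and $[x]_*\lesssim[z]$ by Proposition~\ref{prop:upper}. Conversely, $[x]_\delta=[e]_\delta\le D\lesssim[x]_*$, so $[z]\lesssim[x]\lesssim[x]_*$ by Theorem~\ref{thm:order}. Since $K\preceq I-(I-K)^2\preceq2K$ for $0\preceq K\preceq I$, telescoping gives
\begin{equation}\label{eq:loss}
\|p\|^2-\E\|W_{t,0}p\|^2\asymp[x]_*^2\asymp\|p\|_{\phi_t}^2\,.
\end{equation}
For one epoch of coordinate descent, a lower bound of this type was proved by~\citet{LS26}.

Let $P=W_{n,0}$, $\Delta=I-\E[P^TP]$, and $\Theta=\E[(I-P)^T(I-P)]$. By~\eq{loss} and Lemma~\ref{lem:prod}, we have $\|q\|_\Theta\lesssim\|q\|_{\phi_n}\asymp\|q\|_\Delta$ for all $q$. Reversing the permutation shows that $\E P$ is symmetric, and hence
\[
\E[P^T(I-P)]=\tfrac12(\Delta-\Theta)\,.
\]
Let $P_1,\ldots,P_\ell$ be the products over the first $\ell\ge1$ epochs. Set $p_0=p$, $q_0=0$, and
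\[
p_m=P_mp_{m-1},\qquad q_m=P_mq_{m-1}+(I-P_m)p_{m-1}\,.
\]
By~\eq{loss}, $\Lambda:=\sum_{m<\ell}\E\|p_m\|_\Delta^2=\|p\|^2-\E\|p_\ell\|^2\lesssim\|p\|_{\phi_{\ell n}}^2$. Independence of the epochs gives
\begin{align*}
\E\|q_m\|^2&\le\E\|q_{m-1}\|^2-\tfrac12\E\|q_{m-1}\|_\Delta^2+C\E\|p_{m-1}\|_\Delta^2\,,\\
\E\ip{p_m}{q_m}&=\E\ip{p_{m-1}}{q_{m-1}}-\E\ip{p_{m-1}}{\Delta q_{m-1}}+\tfrac12\E\ip{p_{m-1}}{(\Delta-\Theta)p_{m-1}}\,.
\end{align*}
The first line sums to $\sum_{m<\ell}\E\|q_m\|_\Delta^2\lesssim\Lambda$. The second then gives $|\E\ip{p_\ell}{q_\ell}|\lesssim\Lambda$.

Deleting epoch $m$ changes $p_\ell$ by $\delta_m=P_\ell\cdots P_{m+1}(I-P_m)p_{m-1}$. These changes satisfy $\sum_m\delta_m=q_\ell$ and $\E\|\delta_m\|^2\le\E\|p_{m-1}\|_\Theta^2$. As in~\eq{jack},
\[
\ell\,\E\|p_{\ell-1}\|_\Delta^2=\ell\big(\E\|p_{\ell-1}\|^2-\E\|p_\ell\|^2\big)=2\E\ip{p_\ell}{q_\ell}+\sum_m\E\|\delta_m\|^2\lesssim\Lambda\,.
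\]
Lemma~\ref{lem:step}, applied to the last epoch, now yields
\[
\E\|p_\ell\|_H^2\lesssim\E\|p_{\ell-1}\|_{\phi_n}^2/n\lesssim\|p\|_{\phi_{\ell n}}^2/(\ell n)\,.
\]
By the same lemma, a further unfinished epoch multiplies the risk by at most a constant. This covers $t\ge n$, and Lemma~\ref{lem:step} covers $t<n$.
\end{proof}

\subsection{Putting the noise back}

We claim that for all $t\ge1$,
\begin{equation}\label{eq:final}
R_\wo(t)\lesssim\|x_0\|^2/t+\|\Gamma_t\bar g\|_H^2+V(\min\{t,n\})\,.
\end{equation}
For $t\le n$ this is Lemma~\ref{lem:step}. For $t>n$, we use linearity to treat $x_0$, the centered vectors $\tg_i$, and the mean $\bar g$ separately. Lemma~\ref{lem:epoch} handles $x_0$.

Suppose that $x_0=0$ and $\bar g=0$. Apply Lemma~\ref{lem:step} and the lower bound of Theorem~\ref{thm:order} to epoch $m$, conditionally on its starting point. This gives
\[
R(mn)\lesssim\frac1n\E\|x_{(m-1)n}\|_{\phi_n}^2+V(n)\lesssim\frac1n\sum_{s=(m-1)n}^{mn-1}R(s)+V(n)\,.
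\]
By the upper bound of Theorem~\ref{thm:order}, it follows that $\sum_{m=1}^{2\ell}R(mn)\lesssim\ell V(n)$ for all $\ell\ge1$. The vector $x_{(\ell+m)n}-W_{(\ell+m)n,mn}x_{mn}$ is distributed as $x_{\ell n}$, so Lemma~\ref{lem:epoch} gives
\[
R(\ell n)\lesssim R((\ell+m)n)+R(mn)\,.
\]
Averaging over $m=1,\ldots,\ell$ shows that $R(\ell n)\lesssim V(n)$. Lemma~\ref{lem:step} extends this bound to the steps inside the next epoch.

Finally, suppose that $x_0=0$ and every $g_i$ equals $\bar g$, so that $x_t=\sum_jW_{t,j}\bar g$. Split $\bar g=Hp+q$, where $p$ lies in the eigenspaces of $H$ with eigenvalue at least $1/t$ and $q$ in the others. Since $\sum_jW_{t,j}H_{i_j}=I-W_{t,0}$,
\[
x_t=(I-W_{t,0})p-\sum_jW_{t,j}\tH_{i_j}p+\sum_jW_{t,j}q\,.
\]
The first term has risk $O(\|p\|_H^2)$ by Lemma~\ref{lem:epoch}. The second is the process driven by the centered vectors $-\tH_ip$, whose covariance has trace at most $\|p\|_H^2$. By the previous paragraph, it too has risk $O(\|p\|_H^2)$. For the third, cut $W_{t,j}$ at the first epoch boundary after step $j$, if there is one. This gives at most two independent factors, each distributed as some $W_{k,0}$, so $\E\|W_{t,j}q\|_H^2\lesssim\|q\|_H^2$ by Lemma~\ref{lem:epoch}. Altogether, by~\eq{scalar},
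\[
R(t)\lesssim\|p\|_H^2+t^2\|q\|_H^2\asymp\|\Gamma_t\bar g\|_H^2\,,
\]
and~\eq{final} is proved.

\medskip
\begin{proof}[Proof of Theorem~\ref{thm:last}]
We have $\|\Gamma_t\bar g\|_H^2\le2R_\gd(t)+2\|M^tx_0\|_H^2\lesssim R_\gd(t)+\|x_0\|^2/t$, so~\eq{final} gives the first inequality.

For the second, sample with replacement. Jensen's inequality gives $R_\gd(t)\le R_\wr(t)$. Let $\tilde x_t=\sum_jW_{t,j}\tg_{i_j}$. Its terms are uncorrelated, and the mean of the $j$th term given $i_j$ is $M^{t-j}\tg_{i_j}$. Hence $V(t)\le\E\|\tilde x_t\|_H^2$. The difference $x_t-\tilde x_t$ is the process in which every $g_i$ is replaced by $\bar g$. Applying Lemma~\ref{lem:step} to it, we conclude that
\[
V(t)\le2R_\wr(t)+2\E\|x_t-\tilde x_t\|_H^2\lesssim R_\wr(t)+\|x_0\|^2/t+\|\Gamma_t\bar g\|_H^2\lesssim R_\wr(t)+\|x_0\|^2/t\,.
\]
Since $V(\min\{t,n\})\le V(t)$, the proof is complete.
\end{proof}

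\end{document}
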